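\documentclass[3p,times,twocolumn]{elsarticle}
\usepackage{amsmath}
\biboptions{numbers,compress}

\newcommand{\nf}{n_{\rm f}}
\newcommand{\as}{a_{\rm s}}
\newcommand{\ac}{a_{\rm c}}
\newcommand{\xc}{x_{\rm c}}
\newcommand{\yL}{y_{\rm L}}
\newcommand{\LamL}{\Lambda_{\rm L}}
\newcommand{\MSbar}{\overline{\rm MS}}
\DeclareMathOperator{\Imp}{Im}
\DeclareMathOperator{\Rep}{Re}

\begin{document}

\begin{frontmatter}
\title{$R$--ratio of electron--positron annihilation into hadrons:
sharp convergence bound and large--order behavior of $\pi^2$--terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The power series that represents the $R$--ratio at a fixed loop level, with
all its $\pi^2$--terms retained, is examined. It is proved that at any loop
level, in any renormalization scheme, and for any choice of the scale, its
radius of convergence in the couplant $\beta_0\alpha_{\rm s}/(4\pi)$ does not
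exceed~$1/\pi$. This value is reached only for one--loop running. For a class
of schemes that includes $\MSbar$ through five loops, the radius is determined
exactly and the large--order asymptotics of the $\pi^2$--terms is derived. For
three flavors the commonly quoted range $\sqrt{s}>\exp(\pi/2)\Lambda$ is shown
to be too narrow at two loops and too wide at three, four, and five loops.
\end{abstract}
\begin{keyword}
electron--positron annihilation into hadrons \sep
$\pi^2$--terms \sep
radius of convergence \sep
renormalization scheme
\end{keyword}
\end{frontmatter}

Multiloop calculations in Quantum Chromodynamics are carried out for spacelike
momenta, whereas the $R$--ratio of electron--positron annihilation into
hadrons is measured at timelike ones. The dispersion relation that connects
the two domains adds the so--called $\pi^2$--terms to the perturbative
coefficients~\cite{Rad82,KP82}. At the third and fourth orders these terms
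outweigh the original coefficients, and they enter the current analyses of the
data below the charm threshold~\cite{KT26,BC26}. It is therefore natural to
ask how fast they grow with the order, and how far their growth can be reduced
by a choice of the renormalization scheme.

In the massless limit, with the parton--model factor removed, the Adler
function~\cite{Adler} is $D(Q^2)=1+d\bigl(\as(Q^2)\bigr)$, where
\begin{equation}
\label{Adler}
d(a)=\sum_{j=1}^{m} d_j\,a^j, \qquad d_m\neq0 .
\end{equation}
The $\ell$--loop couplant $\as=\beta_0\alpha_{\rm s}/(4\pi)$ obeys
\begin{equation}
\label{RG}
\frac{d\as}{d\ln\mu^2}=-\sum_{k=0}^{\ell-1}B_k\,\as^{k+2},
\qquad B_k=\frac{\beta_k}{\beta_0^{k+1}},
\end{equation}
with $B_0=1$ and $B_{\ell-1}\neq0$. One usually takes $m=\ell$. Here $m\ge1$
and $\ell\ge1$ are independent, and the coefficients $d_j$ and $B_k$ are
otherwise arbitrary real numbers, so that every scheme is covered. At high
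energies $R(s)=1+r$, where
\begin{equation}
\label{RDef}
r=\frac{1}{2\pi}\int_{-\pi}^{\pi} d\bigl(\as(s e^{i\theta})\bigr)\,d\theta .
\end{equation}
This is a holomorphic function of $a=\as(s)$ near $a=0$, so that
\begin{equation}
\label{Series}
r(a)=\sum_{j=1}^{\infty} r_j\,a^j, \qquad r_j=d_j-\delta_j .
\end{equation}
The coefficients $\delta_j$ collect the $\pi^2$--terms, and $d_j=0$ for $j>m$.
The radius of convergence of this series will be denoted by~$\ac$.

The coefficients $\delta_j$ were found through the sixth order in
papers~\cite{Bj89,KS95}. Nesterenko and Popov~\cite{NP16} expressed the whole
series~(\ref{Series}) as a multiple sum, calculated $\delta_7$ and $\delta_8$,
and gave $\sqrt{s}>\exp(\pi/2)\Lambda$ as its convergence range. This range is
retained in papers~\cite{N17,N19}, and recurrence relations for higher orders
are given in Ref.~\cite{N20}. For the related series of $\tau$~decay, Le
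Diberder and Pich~\cite{LDP92} obtained the one--loop radius~$1/\pi$, and the
one--loop large--order behavior was worked out in Ref.~\cite{GHM23}. The
closest work beyond one loop is that of Groote, K\"orner, and
Pivovarov~\cite{GKP97}. They identified the $\tau$--decay radius with the
distance to the lines of singular initial values in the complex coupling
plane, and located these lines numerically through four loops. Their radii in
the $\MSbar$ and effective--charge schemes all lie below the one--loop value.

In what follows the last observation is shown to be a general law, see
Eq.~(\ref{Bound}). Next, under an explicit condition on the $\beta$~function,
the singular lines of Ref.~\cite{GKP97} are proved to give the exact
radius~(\ref{Radius}). The same analysis yields the large--order
formula~(\ref{Asympt}) for the coefficients~$\delta_j$.

\smallskip

It is convenient to work with $x=1/\as$ and $y=\ln(\mu^2/\Lambda^2)$, in terms
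of which Eq.~(\ref{RG}) becomes
\begin{equation}
\label{RGx}
\frac{dx}{dy}=p(x), \qquad p(x)=\sum_{k=0}^{\ell-1}B_k\,x^{-k}.
\end{equation}
The function $p$ is bounded outside any neighborhood of the origin. Hence a
nonvanishing solution can be continued analytically along a segment of the
$y$~plane as long as it does not tend to zero. A point $y_0$ at which it does
tend to zero is a Landau singularity. Near such a point
$y-y_0=\int_0^x dx'/p(x')$, and inversion gives the convergent series
\begin{equation}
\label{Puiseux}
\begin{gathered}
x=u+\frac{B_{\ell-2}}{(\ell+1)B_{\ell-1}}\,u^2+\ldots,\\
u^{\ell}=\ell B_{\ell-1}(y-y_0).
\end{gathered}
\end{equation}
Accordingly, with the convention $d_0=B_{-1}=0$,
\begin{equation}
\label{gDef}
\begin{gathered}
d(1/x)=\sum_{n\le m} g_n\,u^{-n}, \qquad g_m=d_m,\\
g_{m-1}=d_{m-1}-\frac{m\,d_m B_{\ell-2}}{(\ell+1)B_{\ell-1}}, \quad\ldots
\end{gathered}
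\end{equation}
In the opposite limit of large $|x|$, the function $1/p$ has the primitive
\begin{equation}
\label{YDef}
Y(x)=x-B_1\ln x+\mathcal{O}(1/x),
\end{equation}
and $\ln(s/\Lambda^2)=Y(1/a)$ is the standard definition of~$\Lambda$.

The bound on $\ac$ rests on a positivity property of one solution of
Eq.~(\ref{RGx}). Take $b$ so large that $|Y'-1|\le1/2$ for $\Imp x\ge b$. On
this convex set $Y$ is injective, $\Imp Y-\Imp x$ is bounded, and $Y\to\infty$
as $x\to\infty$. The boundary of its image therefore lies below some
horizontal line, and the image contains a half--plane $\Imp y>H$. There the
inverse function $X(y)$ solves Eq.~(\ref{RGx}), has $\Imp X>0$, and satisfies
$X(y)/y\to1$ as $y\to\infty$.

Let $h$ be the infimum of those $H$ for which $X$ extends to $\Imp y>H$ as a
holomorphic function with $\Imp X>0$. For each such $H$ the Nevanlinna
representation~\cite{Donoghue} reads
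\begin{equation}
\label{Nevanlinna}
\Imp X(y)=(\Imp y-H)\left[1+\int\frac{d\nu(t)}{|t+iH-y|^2}\right],
\end{equation}
where $\nu$ is a nonnegative measure on the real line, and the unit term is
fixed by $X/y\to1$. Thus $\Imp X\ge\Imp y-H$, which shows that $h$ is finite.
Now set $H=h$. If $\nu=0$, then $X-y$ is constant and $p\equiv1$.
Consequently, for $\Imp y>h$,
\begin{equation}
\label{Key}
\Imp X(y)\ge\Imp y-h,
\end{equation}
and the inequality is strict whenever $\ell\ge2$.

The line $\Imp y=h$ necessarily carries a Landau singularity.\footnote{In the
theory of polynomial vector fields the image of such a half--plane is called a
sepal zone, and its boundary is known to consist of
separatrices~\cite{BD10}. A direct proof of the required fact is given here.}
Suppose that it does not. Then $X$ continues downwards, without zeros, to a
neighborhood of each point of this line. For large $|\Rep y|$ it continues at
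least to $\Imp y=h-1$, because $|X|$ is large and $p(X)$ is close to unity
there. By compactness, $X$ is holomorphic and nonzero in a half--plane
$\Imp y>h-\varepsilon$. Since the coefficients $B_k$ are real, a solution that
is real at one point is real on the whole horizontal line through that point.
Two cases remain. If $X$ is real on the line $\Imp y=h$, the Stieltjes
inversion formula gives $\nu=0$. Then $X-y$ is constant and $X$ has a zero on
this line, contrary to the assumption. Otherwise $\Imp X>0$ at some point of
the line, and hence on a short vertical segment below it. But then $\Imp X>0$
on every horizontal line that meets the segment, contrary to the definition
of~$h$. Therefore there is a point $y_0$ with $\Imp y_0=h$ such that
$X(y_0+i\tau)\to0$ as $\tau\to0_+$.

Consider now, for $\tau>\pi$, the real--analytic function
\begin{equation}
\label{FDef}
\begin{gathered}
F(\tau)=\frac{1}{2\pi}\int_{\tau-\pi}^{\tau+\pi}f(\sigma)\,d\sigma,\\
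f(\sigma)=d\bigl(1/X(y_0+i\sigma)\bigr).
\end{gathered}
\end{equation}
For large $\tau$ it coincides with the sum of the series~(\ref{Series}) at
$a=1/X(y_0+i\tau)$. Put
\begin{equation}
x_{\min}=\min_{\tau\ge\pi}|X(y_0+i\tau)| .
\end{equation}
By Eq.~(\ref{Key}) this minimum is attained and $x_{\min}\ge\pi$, with strict
inequality for $\ell\ge2$. Assume that $\ac>1/x_{\min}$. Then the whole curve
$a=1/X(y_0+i\tau)$, $\tau\ge\pi$, lies inside the disk of convergence. By the
identity theorem $F(\tau)$ equals the sum of the series for all $\tau>\pi$, so
$F'(\tau)$ stays bounded as $\tau\to\pi$. However,
\begin{equation}
2\pi F'(\tau)=f(\tau+\pi)-f(\tau-\pi).
\end{equation}
The first term has a finite limit, whereas by Eq.~(\ref{gDef}) the second
grows as $(\tau-\pi)^{-m/\ell}$. This contradiction shows that
$\ac\le1/x_{\min}$. At one loop the inverse couplant on the contour is
$1/a+i\theta$, so $r(a)$ is holomorphic for $|a|<1/\pi$. Altogether,
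\begin{equation}
\label{Bound}
\ac=\frac{1}{\pi}\quad(\ell=1), \qquad \ac<\frac{1}{\pi}\quad(\ell\ge2).
\end{equation}
In other words, at every finite loop level and in every scheme the
series~(\ref{Series}) diverges for $\alpha_{\rm s}>4/\beta_0$, and beyond one
loop its $\pi^2$--terms satisfy
\begin{equation}
\label{Growth}
\limsup_{j\to\infty}|\delta_j|^{1/j}>\pi .
\end{equation}
No choice of the coefficients $d_j$ and $B_k$ can avoid this growth.

Neither can a change of the renormalization scale. If $r$ is expanded in
powers of $\as(e^{t}s)$ with a fixed real~$t$, one repeats the argument along
the curve $a=1/X(y_0+t+i\tau)$. The function $F$ is unchanged, and
Eq.~(\ref{Key}) does not involve $\Rep y$. Hence again $\ac\le1/\pi$, with
strict inequality for $\ell\ge2$.

The same bound holds for the spectral moments of $\tau$~decay. For these the
integrand of Eq.~(\ref{RDef}) contains an entire weight $W(\theta)\not\equiv0$,
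and that of Eq.~(\ref{FDef}) contains $W(\sigma-\tau)$. Let $W$ have a zero of
order $n\ge0$ at $\theta=-\pi$. Then $2\pi F^{(n+1)}(\tau)$ consists of the
term $\pm W^{(n)}(-\pi)f(\tau-\pi)$, of bounded terms from the upper limit,
and of an integral of $f$ with a bounded weight. This integral is
$o\bigl(f(\tau-\pi)\bigr)$ because $f$ has a power singularity. Thus
$F^{(n+1)}$ is unbounded, and the contradiction persists.

It should be stressed that the finiteness of the loop level is essential. Let
$a_0$ be the one--loop couplant and put $a=a_0-\varepsilon a_0^3$, so that the
$\beta$~function of $a$ is an infinite convergent series. As a function of
$a_0$, $r$ is regular off the two imaginary rays that start at $\pm i/\pi$.
Their end points move to $a=\pm i(1/\pi+\varepsilon/\pi^3)$, while $a_0(a)$ is
regular for $|a|<2/\sqrt{27\varepsilon}$. For small $\varepsilon>0$ the radius
therefore exceeds~$1/\pi$.

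\smallskip

To find $\ac$ in a given scheme, denote by $x_\theta$ the solution of
$dx_\theta/d\theta=ip(x_\theta)$ that equals $x$ at $\theta=0$. According to
Eq.~(\ref{Puiseux}), exactly $\ell$ solutions $X_k(\theta)$ of this equation
leave the origin as $\theta$ increases from zero. Follow each of them up to
$\theta=\pi$, or until it returns to the origin. Let $S$ be the union of these
arcs and their complex conjugates. Its image in the $a$~plane forms the
singular lines of Ref.~\cite{GKP97}. For $x\notin S$ the solution $x_\theta$
does not vanish for $|\theta|\le\pi$ and is holomorphic in~$x$. Hence
\begin{equation}
\label{Lower}
\ac\ge1/\xc, \qquad \xc=\max_{x\in S}|x|,
\end{equation}
and Eq.~(\ref{Bound}) implies $\xc>\pi$ for $\ell\ge2$. Equality in
Eq.~(\ref{Lower}) is not automatic, since an interior point of an arc may be
bypassed by deforming the contour in Eq.~(\ref{RDef}).

Writing $\psi=\arg x$, one finds along any trajectory
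\begin{equation}
\label{Mono}
\begin{gathered}
\frac{d|x|^2}{d\theta}=2\,G(x)\Imp x,\\
G(x)=\sum_{k=0}^{\ell-1}\frac{B_k}{|x|^k}\,\frac{\sin[(k+1)\psi]}{\sin\psi}.
\end{gathered}
\end{equation}
From now on it is assumed that
\begin{equation}
\label{Cond}
G(x)>0 \quad\text{for}\quad |x|\ge\pi .
\end{equation}
On the real axis $G$ is the derivative of $a\,p(1/a)$ with respect to~$a$.
Thus $p(x)>0$ for real $|x|\ge\pi$, and trajectories cross this part of the
axis upwards. An arc $X_k$ that reaches the circle $|x|=\pi$ from inside has
$\Imp x\ge0$ there, by Eq.~(\ref{Mono}). Afterwards it stays in the upper
half--plane and its modulus strictly increases. The only points of $S$ on the
circle $|x|=\xc$ are therefore some of the end points $x_k=X_k(\pi)$, which
have $\Imp x_k>0$, and their conjugates. These $x_k$ will be called dominant.

Every dominant end point is a true singularity. Indeed, differentiation of
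Eq.~(\ref{RDef}) with respect to $\ln s$ gives
\begin{equation}
\label{Deriv}
a\frac{dr}{da}=\frac{x}{2\pi i\,p(x)}
\Bigl[d(1/x_{-\pi})-d(1/x_{\pi})\Bigr].
\end{equation}
The second term is holomorphic near $x_k$, because the forward trajectory
moves away from the origin. The backward trajectory follows the arc $X_k$ into
the neighborhood of the origin where Eq.~(\ref{Puiseux}) applies. Hence the
first term is the series~(\ref{gDef}) with
\begin{equation}
\label{Eta}
\begin{aligned}
y-y_0&=\int_{x_k}^{x}\frac{dx'}{p(x')}\\
&=\kappa_k(1-a x_k)\bigl[1+\mathcal{O}(1-a x_k)\bigr],
\end{aligned}
\end{equation}
where $\kappa_k=x_k/p(x_k)$. It is unbounded as $a\to1/x_k$, and nothing can
cancel it. Thus, under condition~(\ref{Cond}),
\begin{equation}
\label{Radius}
\ac=\frac{1}{\xc}=\frac{1}{\max_k|X_k(\pi)|},
\end{equation}
the maximum being taken over the arcs that extend to $\theta=\pi$. In
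particular, the radius does not depend on the coefficients~$d_j$.

Equations~(\ref{Deriv}) and~(\ref{Eta}) also show that $a\,dr/da$ has finitely
many singularities on its circle of convergence, and that near each of them it
is a convergent series in powers of $(1-ax_k)^{1/\ell}$. For such a function
the large--order coefficients are obtained term by
term~\cite[Ch.~VI]{FS09}. Namely, $(1-ax_k)^{-\gamma}$ contributes
$x_k^j\,j^{\gamma-1}[1/\Gamma(\gamma)+\mathcal{O}(1/j)]$ to the coefficient
of~$a^j$, and the contributions of different singularities are added. The
corrections in Eq.~(\ref{Eta}) and the variation of $x/p(x)$ are of relative
order~$1/j$, so they leave the first $\ell$ terms of Eq.~(\ref{gDef})
unaffected. Combining conjugate points, one arrives at
\begin{multline}
\label{Asympt}
\delta_j=-\frac{1}{\pi j^2}\sum_{k}\Imp\Biggl[\kappa_k\,x_k^j
\sum_{n=m-\ell+1}^{m}\frac{g_n\,u_k^{-n}}{\Gamma(n/\ell)}\Biggr]\\
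+\mathcal{O}\bigl(\xc^j\,j^{\,m/\ell-3}\bigr), \qquad j\to\infty .
\end{multline}
Here $k$ runs over the dominant end points and
$u_k=(\ell B_{\ell-1}\kappa_k/j)^{1/\ell}$. The branch of the root is fixed by
noting that, for small $\varepsilon>0$, the value $y-y_0=i\varepsilon$
corresponds both to a point with $|x|>\xc$ and to $x_{-\pi}=X_k(\varepsilon)$.
This gives
\begin{equation}
\arg u_k=\arg X_k(0_+)+\frac{\arg\kappa_k-\pi/2}{\ell},
\end{equation}
where $0<\arg\kappa_k<\pi$ by Eq.~(\ref{Mono}).

In the usual case $m=\ell$ the factor $\kappa_k$ drops out of the leading
term. With $\psi_k=\arg x_k$,
\begin{equation}
\label{Leading}
\delta_j=-\frac{d_\ell}{\pi\ell B_{\ell-1}}\,\frac{\xc^j}{j}
\Biggl[\sum_k\sin(j\psi_k)+\mathcal{O}\bigl(j^{-1/\ell}\bigr)\Biggr].
\end{equation}
The $\pi^2$--terms thus oscillate under a geometrically growing envelope,
whose amplitude involves only the highest retained coefficients of the Adler
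and $\beta$~functions. At one loop $x_1=i\pi$, and Eq.~(\ref{Leading})
reproduces the expansion of $(d_1/\pi)\arctan(\pi a)$.

The boundary of the range is settled as well. For $m\le\ell$
Eq.~(\ref{Asympt}) gives $r_j\ac^j\to0$, and $r(a)$ is regular at $a=\ac$
because the dominant points are not real. By Fatou's
theorem~\cite{Titchmarsh}, a power series whose terms tend to zero on its
circle of convergence converges at every regular point of that circle.
Therefore, for positive couplant, the series~(\ref{Series}) converges if and
only if $a\le\ac$, that is,
\begin{equation}
\label{Range}
\sqrt{s}\ge\sqrt{s_{\rm c}}=\Lambda\exp\bigl[Y(\xc)/2\bigr].
\end{equation}

\smallskip

These results apply to the $\MSbar$ scheme at all known loop
levels~\cite{Beta5}. For $\nf=3$ active flavors, $B_1,\ldots,B_4$ are equal to
$0.7901$, $0.8832$, $1.8428$, and $2.2080$. For $k=1,\ldots,4$ the ratio of
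sines in Eq.~(\ref{Mono}) lies in $[-2,2]$, $[-1,3]$, $[-4,4]$, and
$[-5/4,5]$, respectively. Hence, for $\ell\le5$ and $|x|\ge\pi$,
\begin{equation}
G\ge1-\frac{2B_1}{\pi}-\frac{B_2}{\pi^2}-\frac{4B_3}{\pi^3}
-\frac{5B_4}{4\pi^4}>0.14 .
\end{equation}
For $\nf=4,5,6$ all the $B_k$ are smaller, and the only negative one is
$B_2=-0.095$ at $\nf=6$, so condition~(\ref{Cond}) holds there too.

The dominant end point for $\nf=3$ can be identified explicitly. Let $z_i$ be
the zeros of $p$ and $c_i=1/p'(z_i)$, see Tab.~\ref{Tab:Zeros}. Then
\begin{equation}
\label{YExpl}
\begin{gathered}
Y(x)=x-B_1\ln x+E(x),\\
E(x)=\sum_i c_i\ln(1-z_i/x).
\end{gathered}
\end{equation}
The real Landau singularity lies at
$\yL=\sum_i c_i\ln(-z_i)\equiv\ln(\LamL^2/\Lambda^2)$. An arc that meets the
real axis inside the circle $|x|=\pi$, without having reached this circle,
returns to the origin along its own mirror image. The arcs that leave the
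circle therefore lie entirely in the upper half--plane. Closing such an arc
through the positive semiaxis and applying the residue theorem, one gets
\begin{equation}
\label{EndEq}
Y(x_k)=v_I, \qquad v_I=\yL+i\pi+2\pi i\sum_{i\in I}c_i,
\end{equation}
where $I$ is the set of zeros enclosed between the arc and the semiaxis.

One of these arcs is $X(y_0+i\theta)$, whose end point $x_*$ satisfies
$Y(x_*)=y_0+i\pi$. By Eq.~(\ref{YDef}), $\Imp X-\Imp y\to0$ as
$\Rep y\to+\infty$, so Eq.~(\ref{Key}) requires $\Imp y_0=h\ge0$. Since all
$\Rep c_i$ are negative, the set $I$ of this arc is empty. Hence
\begin{equation}
\label{XStar}
Y(x_*)=\yL+i\pi, \qquad \Imp x_*\ge\pi .
\end{equation}
This root is unique, because $\Rep p>0$, and thus $\Rep Y'>0$, in the
half--plane $\Imp x\ge\pi$. Its values are listed\footnote{The tabulated
numbers are hand evaluations of the displayed formulas and can be checked by
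substitution. The energies refer to the exact solution of Eq.~(\ref{RG}).
Replacing that solution by its expansion in inverse logarithms, as in
Refs.~\cite{N17,N19}, affects the conversion of $\ac$ into an energy but not
$\ac$ itself.} in Tab.~\ref{Tab:Radii}.

\begin{table}[t]
\caption{Zeros of $p(x)$, residues of $1/p(x)$, and position of the real
Landau singularity ($\MSbar$ scheme, $\nf=3$).}
\label{Tab:Zeros}
\centering\footnotesize
\begin{tabular}{crrc}
\hline
$\ell$ & \multicolumn{1}{c}{$z_i$} & \multicolumn{1}{c}{$c_i$} & $\yL$\\
\hline
2 & $-0.7901$ & $-0.7901$ & 0.1861\\
3 & $-0.3951\pm0.8527\,i$ & $-0.3951\pm0.3348\,i$ & 0.8104\\
4 & $0.2327\pm1.1889\,i$ & $-0.1223\pm0.3730\,i$ & 1.1449\\
  & $-1.2556$ & $-0.5455$ & \\
5 & $0.5569\pm1.1871\,i$ & $-0.0494\pm0.3246\,i$ & 1.2765\\
  & $-0.9519\pm0.6149\,i$ & $-0.3457\pm0.0745\,i$ & \\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
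\caption{Dominant end point, radius of convergence, corresponding value of
$\alpha_{\rm s}$, and exact threshold~(\ref{Range}) ($\MSbar$ scheme,
$\nf=3$). The last column is the sufficient threshold set by the real Landau
singularity.}
\label{Tab:Radii}
\centering\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{crcccc}
\hline
$\ell$ & \multicolumn{1}{c}{$x_*$} & $\ac$ & $\alpha_{\rm s}$ &
$\sqrt{s_{\rm c}}/\Lambda$ & $e^{\pi/2}\LamL/\Lambda$\\
\hline
1 & $3.142\,i$ & 0.3183 & 0.444 & 4.81 & 4.81\\
2 & $1.382+3.989\,i$ & 0.2369 & 0.331 & 4.37 & 5.28\\
3 & $1.964+4.061\,i$ & 0.2217 & 0.310 & 5.36 & 7.21\\
4 & $2.336+4.034\,i$ & 0.2145 & 0.299 & 5.80 & 8.53\\
5 & $2.481+4.012\,i$ & 0.2120 & 0.296 & 5.95 & 9.11\\
\hline
\end{tabular}
\end{table}

It remains to exclude the nonempty sets $I$, which occur only for $\ell\ge3$,
where $|x_*|>4.5$. They give $v_I=-1.29+0.66\,i$ at three loops,
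$v_I=-1.20+2.37\,i$ at four loops, and $v_I=-0.76+2.83\,i$, $0.81+0.97\,i$,
$-1.23+0.66\,i$ at five loops. Suppose that Eq.~(\ref{EndEq}) has a root with
$|x|\ge4.4$ in the upper half--plane. Since $|\sum_i c_iz_i|=|B_1^2-B_2|<0.26$,
Tab.~\ref{Tab:Zeros} gives $|E(x)|<0.15$ there. The relation
$x=v_I+B_1\ln x-E(x)$ then yields successively $|x|<6$, $\Rep x>-0.28$,
$\arg x<1.64$, and $|x|<4.35$, which is a contradiction. Thus $x_*$ is the
only dominant end point, and the sums over $k$ in Eqs.~(\ref{Asympt})
and~(\ref{Leading}) contain a single term.

Through four loops the radii in Tab.~\ref{Tab:Radii} agree with the numerical
$\tau$--decay values $0.237$, $0.222$, and $0.214$ of Ref.~\cite{GKP97}. The
table also shows that the threshold $\exp(\pi/2)\Lambda\simeq4.81\,\Lambda$ is
exact at one loop only. For $\Lambda=350\,$MeV it amounts to $1.68\,$GeV,
whereas the actual thresholds at two, three, four, and five loops are $1.53$,
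$1.88$, $2.03$, and $2.08\,$GeV.

The origin of the difference is as follows. The estimate of Ref.~\cite{NP16}
comes from the Taylor expansion of Eq.~(\ref{RDef}) in powers of~$\theta$. For
$B_k\ge0$ each derivative $(-d/dy)^n\as^j$ is a polynomial in $\as$ with
nonnegative coefficients. By Pringsheim's theorem~\cite{Titchmarsh}, the
radius of this Taylor expansion is then the distance $y-\yL$ to the real
Landau singularity. The multiple sum of Ref.~\cite{NP16} thus converges
absolutely for $\sqrt{s}>\exp(\pi/2)\LamL$, but $\LamL$ differs from $\Lambda$
beyond one loop. Once the terms are collected into powers of~$a$,
cancellations extend the range down to the threshold~(\ref{Range}).

The large--order formula can be compared with the explicit coefficients. For
$m=\ell=2$ Eq.~(\ref{Asympt}) reads
\begin{multline}
\label{TwoLoop}
\delta_j\simeq-\frac{1}{\pi}\Imp\Biggl\{x_*^j\Biggl[\frac{d_2}{2B_1j}\\
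+\biggl(d_1-\frac{2d_2}{3B_1}\biggr)\sqrt{\frac{\kappa}{2\pi B_1j^3}}\,
\Biggr]\Biggr\},
\end{multline}
where $\kappa=x_*^2/(x_*+B_1)$. For $\nf=3$ one has $d_1=4/9$ and
$d_2=0.3239$, and this gives $\delta_7\simeq-158$ and $\delta_8\simeq574$. The
exact expressions of Ref.~\cite{NP16}, with the coefficients beyond two loops
set to zero, give $-158$ and~$565$. At higher loop levels the asymptotic
regime should be expected to set in later, since the expansion parameter
is~$j^{-1/\ell}$.

\smallskip

Thus one--loop running is extremal for the re--expansion of the $R$--ratio: any
finite set of higher coefficients of the $\beta$~function makes the
$\pi^2$--terms grow faster. This statement concerns the value of the couplant
in the chosen scheme, and it leaves open the best constant at the fixed
physical value of~$B_1$. The factorial growth of the coefficients $d_j$ in the
untruncated theory is a separate effect, which has not been considered here.
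Below the threshold~(\ref{Range}) the inclusion of further $\pi^2$--terms
cannot produce a convergent result, and the unexpanded representations of the
$R$--ratio~\cite{N17,N19} should be used instead.

\end{document}
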